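\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\fq}{\mathfrak q}
\newcommand{\eps}{\varepsilon}
\newcommand{\leg}[2]{\Bigl(\frac{#1}{#2}\Bigr)}
\newcommand{\sumsf}{\sideset{}{^*}\sum}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Sym}{Sym}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Parallelopipeds of rank one twists]{Finite and infinite parallelopipeds
of rank one twists over totally real fields}
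\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Im and Larsen showed that for every $n$, some elliptic curve over $\Q$ has an
$n$-dimensional space of quadratic twists of positive rank. We prove this, with
rank exactly one, for a twist of every modular elliptic curve over a totally real
field that satisfies the Jacquet--Langlands condition. The same holds for modular
abelian varieties with real multiplication, of any dimension. In the absence of
rational $2$-torsion the space can be taken infinite-dimensional. We also realize
the regular representation of every finite abelian group as a Mordell--Weil
representation of a single elliptic curve over a single imaginary quadratic field.
\end{abstract}
\maketitle

\section{Introduction}

Im and Larsen \cite{IL} proved that for every $n$ there are an elliptic curve
$E/\Q$ and an $n$-dimensional subspace $V\subset\Q^\times/\Q^{\times2}$ such that
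$E_v$ has positive rank for all $v\in V$. Equivalently, the regular representation
of every elementary $2$-group occurs in a Mordell--Weil group. Their curves are
twists of $X_0(19)$, and their proof needs a positive density of twists of
positive rank.

\subsection*{Previous results}
For elliptic curves over $\Q$ much more is now known. Coates--Li--Tian--Zhai
\cite{CLTZ} and Kriz--Li \cite{KL} obtain infinite-dimensional spaces of rank one
twists, under hypotheses that make a Heegner point $2$-adically indivisible.
Building on Smith's theorem on Selmer coranks \cite{Sm2}, OpenAI \cite{OA} has
announced Goldfeld's density conjecture for every $E/\Q$. This gives simultaneous
nonvanishing for finitely many curves (see Diaconu \cite{Di}). By choosing basis
vectors one at a time, it then gives an infinite-dimensional $V$ for every $E/\Q$
of analytic rank one. We therefore regard the quadratic problem for elliptic
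curves over $\Q$ as settled.

Over other fields, and in higher dimension, a positive density of twists of
positive rank is not known in general. Selmer statistics \cite{Sm1} do not by
themselves produce points. The nonvanishing theorem of Friedberg--Hoffstein
\cite{FH} gives infinitely many individual twists, which amounts to the case
$n=1$. Im and Lozano-Robledo \cite{ILR} construct two-dimensional spaces for
certain curves over number fields. For large $n$ I know of no result outside
special families, such as base changes from $\Q$. For analytic rank \emph{zero}
over $\Q$ there are simultaneous nonvanishing theorems of Kriz--Nordentoft
\cite{KN} and Fischer--Nordentoft \cite{FN}. Analogues for ring class twists of
elliptic curves over $\Q$, including derivatives, are announced in
\cite[Remark~1.6]{KN}.

\subsection*{Results}
Let $F$ be a number field. Throughout, $A/F$ is an abelian variety of dimension
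$g$ with $\mathrm{End}_F(A)=\cO$, the ring of integers of a totally real field
$M\subset\mathbb R$ of degree $g$. We call $A$ \emph{modular} if there is a
cuspidal automorphic representation $\pi$ of $\mathrm{PGL}_2(\A_F)$, with Hecke
eigenvalues $a_q$, such that Frobenius at almost every prime $q$ has
characteristic polynomial $T^2-a_qT+\mathrm Nq$ on the $\lambda$-adic Tate modules
of $A$. If $F$ is totally real we require $\pi$ to have parallel weight $2$.
Examples are all simple factors of $J_0(N)$, up to isogeny, and all elliptic
curves over real quadratic and totally real cubic fields \cite{FLS,DNS}.

Put $r(A)=\ord_{s=1/2}L(s,\pi)$. The quadratic twist $A_d$ corresponds to
$\pi\otimes\chi_d$, where $\chi_d$ is the character of $F(\sqrt d)/F$. The usual
condition for $A$ to be parametrized by a Shimura curve is the following. It is
invariant under twisting.
\begin{itemize}
\item[(JL)] $F$ is totally real, and either $[F:\Q]$ is odd or $\pi_v$ is in the
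discrete series for some finite place $v$.
\end{itemize}
For an elliptic curve, the second alternative holds if $j(A)$ is not integral.

\begin{thm}\label{finite}
Let $A$ be modular over a number field $F$, and let $n\ge1$.
\begin{enumerate}
\item Write the root number of $\pi$ as $(-1)^r$ with $r\in\{0,1\}$, and let $S$
be a finite set of places. There are $c\in F^\times$ and an $n$-dimensional
subspace $V\subset F^\times/F^{\times2}$ such that, for every $v\in V$, the class
$cv$ is a square at all places of $S$ and $r(A_{cv})=r$.
\item If \textup{(JL)} holds, there are a quadratic twist $A'$ of $A$ and an
$n$-dimensional $V$ such that every $A'_v$, $v\in V$, has Mordell--Weil rank
exactly $g$ and finite Tate--Shafarevich group.
\end{enumerate}
\end{thm}

Rank $g$ means rank one over $\cO$, the least possible positive rank.

\begin{thm}\label{infinite}
Let $A$ be modular and satisfy \textup{(JL)}. Suppose that $r(A)\le1$ and that
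$A[\lambda](F)=0$ for some prime $\lambda\mid2$ of $\cO$. Then there is an
infinite-dimensional subspace $V\subset F^\times/F^{\times2}$ such that, for all
$v\in V$,
\[
r(A_v)=r(A),\qquad \operatorname{rank}A_v(F)=g\cdot r(A),
\]
and $A_v$ has finite Tate--Shafarevich group.
\end{thm}

Twisting does not change $A[\lambda]$, and under (JL) some twist has analytic rank
one. So, for example, every elliptic curve without a rational point of order $2$
over a totally real cubic field has a twist with an infinite-dimensional space of
twists of rank one.

Our last result replaces elementary $2$-groups by arbitrary finite abelian groups.

\begin{thm}\label{abelian}
Let $A$ be modular over a totally real field $F$, without complex multiplication
over $\overline F$. Let $K/F$ be a totally imaginary quadratic extension such that
$L(s,\pi_K)$ has a simple zero at $1/2$. Let $G$ be a finite abelian group such
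that each prime $p$ dividing $|G|$ lies below a prime $\lambda$ of $\cO$ with
$A[\lambda](K(\mu_p))=0$. Then there is a Galois extension $L/K$ with group $G$
such that $A(L)\otimes\Q\cong M[G]$ as $M[G]$-modules.
\end{thm}

Such a $K$ exists whenever (JL) holds and $r(A)\le1$ (Lemma~\ref{fieldK}). For
example, let $E$ be the curve $y^2+y=x^3-x$, which has analytic rank one. Its mod
$p$ representation is surjective for every $p$ \cite[5.5.6]{Se}. The image of the
Galois group of $K(\mu_p)$ therefore contains the commutator subgroup of
$\mathrm{GL}_2(\mathbb F_p)$, which fixes no nonzero vector. Hence \emph{there is
one imaginary quadratic field $K$ such that every finite abelian group $G$ is the
Galois group of some $L/K$ with $E(L)\otimes\Q\cong\Q[G]$.}

Theorems~\ref{finite} and~\ref{infinite} are new for $F\ne\Q$, and in rank one for
$g>1$. For elliptic curves over $\Q$ they also follow from \cite{OA}, which we do
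not use. To my knowledge Theorem~\ref{abelian} is new even for elliptic curves
over $\Q$. We do not obtain an infinite-dimensional $V$ when $A[\lambda](F)\neq0$
for every $\lambda\mid 2$.

\subsection*{Methods}
For Theorem~\ref{finite} we do without positive density. A first moment and the
quadratic large sieve give a proportion $X^{-\eps}$ of nonvanishing twists, as in
Perelli--Pomyka\l a \cite{PP}. We obtain this proportion among twists by
$dp_1\cdots p_n$, where the primes $p_i$ range up to a small power of $X$. That is
enough for Erd\H os's box theorem \cite{Er}. The first moment is computed with a
double Dirichlet series, in the spirit of \cite{FH}.

For Theorems~\ref{infinite} and~\ref{abelian} we use congruences between Heegner
points. The idea of combining norm relations whose Euler factors are units with
Fourier analysis on a large $p$-group is due to Kriz and Nordentoft \cite{KN}, who
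apply it to modular symbols. We apply it to an integral linear functional on a
Mordell--Weil group, and need no indivisibility hypothesis on the Heegner point.

\section{Standard facts}

\subsection*{Root numbers}
By the product formula,
\begin{equation}\label{sign}
\frac{\epsilon(\pi\otimes\chi_d)}{\epsilon(\pi)}=\prod_v\eta_v(d),\qquad
\eta_v(d)=\chi_{d,v}(-1)\frac{\epsilon(\pi_v\otimes\chi_{d,v})}{\epsilon(\pi_v)}.
\end{equation}
We have $\eta_v(d)=1$ if $d$ is a square at $v$, or if $v$ is finite and $\pi_v$
is unramified. At a real place of weight $2$, $\eta_v(d)$ is the sign of $d$. At a
finite discrete series place, $\eta_v$ takes both values $\pm1$ \cite{Wa}.

\subsection*{Heegner points}
Let $F$ be totally real, $A$ modular, and $K/F$ totally imaginary quadratic. Put
$\T=\A_{K,f}^\times/\A_{F,f}^\times$. The subgroup $K^\times/F^\times$ is discrete,
and the quotient $\Gamma$ is the Galois group over $K$ of the union of the ring
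class fields. A \emph{ring class extension} is a finite subextension of this
union; it is Galois over $F$. Call a finite order character $\chi$ of $\Gamma$
\emph{simple} if $L(s,\pi_K\otimes\chi)$ has a simple zero at $1/2$.

We follow \cite[Chapters 1 and 3]{YZZ}. Let $\B$ be a totally definite incoherent
quaternion algebra over $\A_F$ with an embedding of $\A_K$. It defines a tower of
Shimura curves over $F$, with a CM point $P$ fixed by $K^\times$ and defined over
$K^{\rm ab}$. Let $\cF_\B$ be the $\cO$-module of $F$-morphisms from curves of the
tower to $A$ that send the Hodge class to zero modulo torsion. The group
$\B_f^\times$ acts on $\cF_\B$. The representation $\cF_\B\otimes\Q$ is either zero
or an $M$-model of the finite part of the Jacquet--Langlands transfer of $\pi$.
With the Artin map $t\mapsto\sigma_t$ suitably normalized, Shimura reciprocity
reads
\[
(tf)(P)=\sigma_t(f(P))\qquad(t\in\A_{K,f}^\times,\ f\in\cF_\B).
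\]
We use three known theorems.
\begin{itemize}
\item[(GZ)] A character $\chi$ is simple if and only if, for some $\B$ and some
$f\in\cF_\B$,
\[
\int_\Gamma\chi(\sigma)\,\sigma f(P)\,d\sigma\ne0
\quad\text{in }A(K^{\rm ab})\otimes_\cO\C .
\]
This is the Gross--Zagier formula of Yuan--Zhang--Zhang, together with the
Tunnell--Saito theorem and the positivity of heights \cite[\S1.3]{YZZ}.
\item[(K)] If this integral is nonzero, $A$ has no complex multiplication, and
$\chi$ factors through $\Gal(L/K)$, then the $\chi^{-1}$-eigenspace of
$A(L)\otimes_\cO\C$ has dimension one \cite[Theorem 3.2]{Ne}.
\item[(GZK)] If (JL) holds and $r(A)\le1$, then $A(F)$ has rank $g\cdot r(A)$ and
the Tate--Shafarevich group of $A$ is finite. This is the
Gross--Zagier--Kolyvagin theorem over totally real fields \cite{Zh,YZZ,Ne}.
\end{itemize}

\section{Finite parallelopipeds}

In this section $F$ is any number field. The letter $\eps$ denotes an arbitrarily
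small positive number and $B$ a sufficiently large constant; both may change from
line to line. Implied constants may depend on $\pi$, $S$, $n$ and $\eps$. A
superscript $S$ means that the Euler factors at $S$ are removed.

\subsection*{A family of quadratic characters}
We use a version of the Fisher--Friedberg construction described in
\cite[\S2]{GL}. Enlarge $S$ so that it contains the places above $2$ and $\infty$,
so that its finite primes generate the narrow class group, and so that $\pi$ is
unramified and tempered outside $S$. The last condition can be met by Weil's
bound.

Let $\Omega=\prod_{v\in S}F_v^\times/F_v^{\times2}$. The $S$-units take all
possible signs at the real places. So their image in $\Omega$ has a complement $C$
whose elements are trivial at the infinite places. For each prime ideal outside
$S$, choose a generator in the ring of $S$-integers whose image in $\Omega$ lies
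in $C$. These generators span a monoid $\cI$ of totally positive elements, which
we identify with the monoid of ideals prime to $S$.

All sums and products below run over $\cI$, and a star restricts a sum to
squarefree elements. For $m\in\cI$, write $|m|$ for the norm of the corresponding
ideal, $[m]$ for the image of $m$ in $C$, and $m_0$ for the product of the primes
dividing $m$ to an odd power. Put
\[
\cD=\{d\in\cI:\ d\text{ squarefree},\ [d]=1\}.
\]
Elements of $\cD$ are squares at every place of $S$.

Let $\Xi$ be the group of Hecke characters of order at most $2$ that are
unramified outside $S$. By class field theory, these are exactly the characters of
$C$ composed with $m\mapsto[m]$. In particular, the primes in $\cD$ have positive
density.

Let $(\frac ml)$ be the value of $\chi_m$ at the ideal $l$ if $m$ and $l$ are
coprime, and $0$ otherwise. By Hilbert reciprocity,
\[
\leg ml=\leg lm\prod_{v\in S}(m,l)_v ,
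\]
and the product depends only on $[m]$ and $[l]$. The characters $\chi_m$ have
trivial infinity type. If $m,l$ are coprime and squarefree with $[m]=[l]$, then
$\chi_m\chi_l$ has conductor $ml$. Thus the $\chi_m$ form a quadratic Hecke family
in the sense of Goldmakher and Louvel. Their extension \cite[Theorem 1.1]{GL} of
Heath-Brown's large sieve gives
\begin{equation}\label{sieve}
\sumsf_{|m|\le X}\Bigl|\sumsf_{|l|\le N}b_l\leg ml\Bigr|^2
\ll(XN)^\eps(X+N)\sumsf_{|l|\le N}|b_l|^2 .
\end{equation}

For squarefree $m$ and $\xi\in\Xi$, put
\[
\cL(s,m,\xi)=L^S(s,\pi\otimes\xi\chi_m)=\sum_l\alpha(l)\xi(l)\leg ml|l|^{-s}.
\]
Here $\alpha$ is real and multiplicative, $|\alpha(p)|\le2$, and
$\alpha(l)\ll|l|^\eps$. The function $\cL$ is entire, of polynomial growth in
vertical strips, and $|m|^s\gamma(s)\cL(s,m,\xi)$ is invariant up to sign under
$s\mapsto1-s$. The factor $\gamma$ is an exponential times the local factors at
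$S$, and depends only on $\xi$ and $[m]$. It has no zeros, and it is holomorphic
for $\re s>1/4$ by \cite{GJ}. For $\xi=1$ and $m\in\cD$, both $\gamma$ and the sign
are those of $\pi$, by \eqref{sign}.

If $f$ is entire and of polynomial growth in vertical strips, Cauchy's theorem
gives, for $c,Y>0$,
\begin{equation}\label{cauchy}
f(s)=\frac1{2\pi i}\int_{(c)}\bigl(f(s+u)Y^u+f(s-u)Y^{-u}\bigr)e^{u^2}\frac{du}u .
\end{equation}

\begin{lem}\label{second}
For $X\ge1$ and $1/2\le\re s\le4$,
\[
\sumsf_{|m|\le X}|\cL(s,m,\xi)|^2\ll X^{1+\eps}|s|^B,\qquad
\sumsf_{|m|\le X}|\cL'(\tfrac12,m,\xi)|^2\ll X^{1+\eps}.
\]
\end{lem}

\begin{proof}
It suffices to treat squarefree $m$ with $X/2<|m|\le X$. Let $\|\cdot\|$ be the
$\ell^2$-norm over these $m$. Let $D_N(z)$ be the part of the series for
$\cL(z,m,\xi)$ with $N\le|l|<2N$. Write $l=l_0k^2$, apply \eqref{sieve} for each
$k$, and sum over $k$ by the triangle inequality. This gives
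\[
\|D_N(z)\|\ll(XN)^\eps(X+N)^{1/2}N^{1/2-\re z}.
\]
Let $\re s=1/2$. Apply \eqref{cauchy} with $Y=X$ and $c=2$, and substitute
\[
\cL(s-u,m,\xi)=\pm|m|^{1-2s+2u}\,\frac{\gamma(1-s+u)}{\gamma(s-u)}\,
\cL(1-s+u,m,\xi).
\]
The quotient of $\gamma$-factors is holomorphic for $\re u>0$, with polynomial
growth. Split both Dirichlet series into blocks $D_N$, $N=1,2,4,\dots$. A block
integrated along $\re u=c'>0$ has norm
\[
\ll|s|^B(XN)^\eps(X+N)^{1/2}(X/N)^{c'} .
\]
Taking $c'=\eps$ for $N\le X$ and $c'=2$ for $N>X$ proves the first bound on
$\re s=1/2$. That bound is trivial on $\re s=4$. It follows in between by the
Phragm\'en--Lindel\"of principle, applied to $\sum_mb_m\cL(s,m,\xi)$ with
$\|b\|=1$. By the functional equation it also holds on the circle
$|s-1/2|=1/(10+\log X)$. Cauchy's formula then gives the second bound.
\end{proof}

Write $\cL(s,d)=\cL(s,d,1)$ and $\epsilon(\pi)=(-1)^r$ with $r\in\{0,1\}$. Fix a
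nonzero smooth function $W\ge0$ supported in $[1,2]$, with Mellin transform
$\widetilde W$.

\begin{lem}\label{first}
Fix $n\ge0$, and let $X$ be sufficiently large. Uniformly for $Q\in\cD$ with $n$
prime factors and $|Q|\le X^{1/20}$, the sum
\[
\mathcal S=\sum_{d\in\cD,\ (d,Q)=1}\cL^{(r)}(\tfrac12,Qd)\,W(|d|/X)
\]
satisfies $|\mathcal S|\gg X$.
\end{lem}

\begin{proof}
\emph{Step 1: a double Dirichlet series.}
Put $H(u)=e^{u^2}\gamma(\frac12+u)/\gamma(\frac12)$. The functional equation gives
\[
\cL^{(r)}(\tfrac12,Qd)=\frac2{2\pi i}\int_{(5/2)}
\cL(\tfrac12+u,Qd)\,|Qd|^uH(u)\frac{du}{u^{r+1}} .
\]
By Mellin inversion,
\begin{equation}\label{double}
\mathcal S=\frac2{(2\pi i)^2}\int_{(5/2)}\int_{(2)}
Z(\tfrac12+u,w)\,|Q|^uX^{u+w}\widetilde W(u+w)H(u)\,dw\,\frac{du}{u^{r+1}},
\end{equation}
where $Z(s,w)=\sum_{d\in\cD,\,(d,Q)=1}\cL(s,Qd)|d|^{-w}$. For $d\in\cD$ we have
$(\frac dl)=(\frac ld)$. Detecting the condition $[d]=1$ with $\Xi$, we get
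\begin{equation}\label{Z}
Z(s,w)=\frac1{|\Xi|}\sum_{\xi\in\Xi}\sum_l\frac{\alpha(l)}{|l|^s}\leg Ql
\prod_{p\nmid Ql}\bigl(1+\xi\chi_l(p)|p|^{-w}\bigr).
\end{equation}
The character $\xi\chi_l$ is trivial exactly when $\xi=1$ and $l$ is a square. Let
$Z_0$ be the sum of these terms, and put $Z_1=Z-Z_0$.

\smallskip
\emph{Step 2: the nontrivial characters.}
Write $l=mh$, where $h$ is powerful and $m$ is squarefree and prime to $h$. Note
that $|h_0|\le|h|^{1/3}$. Put
\[
\psi(k)=\xi(k)\leg{mh_0}k,\qquad \beta(k)=\prod_{p\mid k}(1-|p|^{-2w})^{-1}.
\]
Only $l$ prime to $Q$ contribute, and for these the product in \eqref{Z} equals
\begin{equation}\label{euler}
\frac{\beta(Qh)\beta(m)}{\zeta_F^S(2w)}\,L^S(w,\psi)
\sum_{e\mid Qh}\mu(e)\psi(e)|e|^{-w}.
\end{equation}
When $\re s=3$, the convexity bound shows that $Z_1$ is holomorphic and of
polynomial growth for $0.55\le\re w\le2$. So in its contribution to \eqref{double}
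we may move $w$ to the line $\re w=0.55$. We claim that, for $w$ on this line,
$Z_1$ continues holomorphically to $0.85\le\re s\le3$, and that
\begin{equation}\label{claim}
Z_1(s,w)\ll|Q|^{1/2+\eps}|sw|^B .
\end{equation}

By \eqref{euler}, $Z_1$ is a sum over $\xi\in\Xi$, $\kappa\in C$, powerful $h$ and
$e\mid Qh$ of the series
\[
T(s)=\sum_mb(m)|m|^{-s}L^S(w,\psi),\qquad
b(m)=\alpha(m)\beta(m)\leg Qm\leg me ,
\]
with coefficients that are entire in $s$ and
\begin{equation}\label{coeff}
\ll|Qh|^\eps|h|^{-\re s}|e|^{-0.55}.
\end{equation}
Here $m$ runs over the squarefree elements prime to $h$ with $[m]=\kappa$, and
$m=1$ is omitted if $\xi\chi_h$ is trivial.

Quadratic Hecke characters have root number $1$. Hence
\[
L^S(z,\psi)=|mh_0|^{1/2-z}\Delta(z)L^S(1-z,\psi),
\]
where $\Delta$ depends only on $\xi$ and $\kappa[h_0]$, and has polynomial growth
on $\re z=-0.05$. Apply \eqref{cauchy} to $L^S(w,\psi)$ with $Y=|m|^{1/2}$ and
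$c=0.6$. For $\re s$ near $3$ we obtain
\begin{multline}\label{Tint}
T(s)=\frac1{2\pi i}\int_{(0.6)}\Bigl(R\bigl(s-\tfrac y2,\,w+y\bigr)\\
+|h_0|^{1/2-w+y}\Delta(w-y)\,R\bigl(s+w-\tfrac12-\tfrac y2,\,1-w+y\bigr)\Bigr)
e^{y^2}\frac{dy}y ,
\end{multline}
where
\[
R(z,z')=\sum_k\frac{\xi(k)}{|k|^{z'}}\leg{h_0}k\sum_mb(m)\leg mk|m|^{-z}.
\]
For $0.85\le\re s\le3$, both pairs of arguments in \eqref{Tint} satisfy
$0.55\le\re z\le3$ and $\re z'\ge1.05$. We now continue $R$ to this region.

In the inner sum, apply reciprocity to $(\frac m{ek})$ and detect $[m]=\kappa$
with $\Xi$. Apart from the possibly omitted term $m=1$, which is $O(1)$, the inner
sum becomes a linear combination with bounded coefficients of the products
\[
\prod_{p\nmid Qhk}\bigl(1+\alpha(p)\beta(p)\,\xi'\chi_{Qek}(p)|p|^{-z}\bigr),
\qquad\xi'\in\Xi .
\]
We have $\beta(p)=1+O(|p|^{-1.1})$. So each such product is
$\cL(z,(Qek)_0,\xi')$ times an Euler product that converges absolutely for
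$\re z>1/2$ and is $O(|Qhk|^\eps)$ for $\re z\ge0.55$.

Write $k=k_0k_1^2$. The map $k_0\mapsto(Qek_0)_0$ is injective on squarefree
elements. Lemma~\ref{second} and Cauchy--Schwarz therefore give
\[
\sumsf_{|k_0|\le Y}|\cL(z,(Qek_0)_0,\xi')|\ll Y^{1+\eps}|Qe|^{1/2+\eps}|z|^B .
\]
Since $\re z'\ge1.05$, the sum over $k$ converges locally uniformly, and
$R(z,z')\ll|h|^\eps|Qe|^{1/2+\eps}|z|^B$.

Thus \eqref{Tint} continues $T$ to $\re s\ge0.85$. As
$|h_0|^{0.55}\le|h|^{0.19}$, it also gives
\[
T(s)\ll|h|^{0.19+\eps}|Qe|^{1/2+\eps}|sw|^B .
\]
Multiply by \eqref{coeff} and sum. The sum over $e$ is $O(|Qh|^\eps)$, and
$\sum|h|^{-0.66+\eps}$ converges over powerful $h$. This proves \eqref{claim}.
Moving $u$ to $\re u=0.35$, we find that $Z_1$ contributes
$O(|Q|X^{0.9})=O(X^{0.95})$ to $\mathcal S$.

\smallskip
\emph{Step 3: the main term.}
We have
\[
Z_0(s,w)=\frac{\zeta_F^S(w)}{|\Xi|\,\zeta_F^S(2w)}
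\sum_{(k,Q)=1}\frac{\alpha(k^2)}{|k|^{2s}}\prod_{p\mid Qk}(1+|p|^{-w})^{-1}.
\]
The sum converges absolutely for $\re s\ge0.85$ and $\re w\ge0.55$. The same two
contour shifts leave an error $O(X^{0.95})$ and the residue at $w=1$, namely
\begin{equation}\label{mainterm}
\frac{\rho}{2\pi i}\int_{(5/2)}J_Q(\tfrac12+u)\,|Q|^uX^{1+u}
\widetilde W(1+u)H(u)\frac{du}{u^{r+1}} .
\end{equation}
Here $\rho>0$ is a constant, and
\[
J_Q(s)=\prod_{p\mid Q}\frac{|p|}{1+|p|}\prod_{p\nmid Q}\frac{1+|p|E_p(s)}{1+|p|},
\qquad E_p(s)=\sum_{j\ge0}\frac{\alpha(p^{2j})}{|p|^{2js}} .
\]
For $\re s\ge3/8$, the factor at $p\nmid Q$ is
$1+\alpha(p^2)|p|^{-2s}+O(|p|^{-3/2})$. It is positive at $s=1/2$, because
\[
E_p(\tfrac12)=\tfrac12\sum_\pm\bigl(1\pm\alpha(p)|p|^{-1/2}+|p|^{-1}\bigr)^{-1}>0 .
\]
Since $Q$ has only $n$ prime factors, $J_Q(s)$ is $L^S(2s,\Sym^2\pi)$ times a
holomorphic function that is $O(1)$ on $\re s\ge3/8$ and $\gg1$ at $s=1/2$,
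uniformly in $Q$. The function $L^S(z,\Sym^2\pi)$ is entire, of polynomial growth,
and nonzero at $z=1$, by \cite{GJ} and Rankin--Selberg theory. Hence
$|J_Q(\frac12)|\gg1$ and $J_Q'(\frac12)\ll1$. Moving \eqref{mainterm} to
$\re u=-1/8$ gives
\[
\mathcal S=\rho\,\widetilde W(1)J_Q(\tfrac12)\,X\bigl(\log(|Q|X)+O(1)\bigr)^r
+O(X^{0.95}),
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
We may assume $n\ge2$. Let $Y$ be large and put $X=Y^{20n}$. Let $\mathcal P$ be
the set of primes $p\in\cD$ with $|p|\le Y$, so that
$\nu=|\mathcal P|\asymp Y/\log Y$. Let $\mathcal Q$ be the set of products of $n$
distinct elements of $\mathcal P$.

Consider the pairs $(Q,d)\in\mathcal Q\times\cD$ with $d$ prime to $Q$ and
$X\le|d|\le2X$. Call a pair \emph{good} if $\cL^{(r)}(\frac12,Qd)\ne0$. Since the
root number is $(-1)^r$, this means that $r(A_{Qd})=r$. Each product $Qd$ arises
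from $O(X^\eps)$ pairs. Lemmas~\ref{second} and~\ref{first} and Cauchy--Schwarz
give
\[
(|\mathcal Q|X)^2\ll\Bigl(\sum_{(Q,d)}|\cL^{(r)}(\tfrac12,Qd)|\Bigr)^2
\ll\#\{\text{good pairs}\}\cdot(Y^nX)^{1+\eps}.
\]
So there are $\gg XY^{n-\eps}$ good pairs. There are only $O(X)$ values of $d$.
Hence, for $Y$ large, some $d$ lies in more than $\nu^{\,n-2^{1-n}}$ good pairs.

Regard the corresponding $Q$ as the edges of an $n$-uniform hypergraph on
$\mathcal P$. By Erd\H os's theorem \cite[Theorem 1]{Er}, for large $\nu$ a
hypergraph with this many edges contains a complete $n$-partite hypergraph with
two vertices in each part. Let the parts be $\{p_i,p_i'\}$, $1\le i\le n$. Then
\[
c=dp_1\cdots p_n,\qquad V=\langle p_1p_1',\dots,p_np_n'\rangle
\]
satisfy (1).

For (2), take an element that is negative at exactly one real place and is a
square at every finite place where $\pi$ ramifies. By \eqref{sign}, twisting by it
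changes the root number. So some twist of $A$ has root number $-1$. Apply (1) to
this twist, and then (GZK).
\end{proof}

\begin{lem}\label{fieldK}
If $A$ is modular, \textup{(JL)} holds and $r(A)\le1$, there is a totally negative
$\delta\in F$ with $r(A)+r(A_\delta)=1$. Thus $L(s,\pi_K)$ has a simple zero at
$1/2$ for $K=F(\sqrt\delta)$.
\end{lem}

\begin{proof}
By \eqref{sign}, (JL) and weak approximation, some totally negative $\delta_0$
satisfies $\epsilon(\pi\otimes\chi_{\delta_0})=-\epsilon(\pi)$. Apply
Theorem~\ref{finite}(1) to $A_{\delta_0}$, with $S$ containing the real places,
and take $\delta=\delta_0c$.
\end{proof}

\section{Enlarging a group of simple characters}

Now let $F$ be totally real, $A$ modular, and $K/F$ totally imaginary quadratic.

\begin{prop}\label{extend}
Let $L/K$ be a ring class extension such that every character of $\Gal(L/K)$ is
simple. Let $N>1$ be a power of a prime $p$, and suppose that
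$A[\lambda](L(\mu_p))=0$ for some $\lambda\mid p$. Let $S$ be a finite set of
places of $F$. Then there is a Hecke character $\theta$ of $K$, with $\theta^N=1$
and trivial at all places above $S$, such that the character
$\psi(x)=\theta(x/\bar x)$ of $\Gamma$ has the following properties.
\begin{enumerate}
\item It has order $N$ on the inertia group of some prime that is unramified in
$L$ and does not lie above $S$.
\item $\chi\psi^j$ is simple for every character $\chi$ of $\Gal(L/K)$ and every
$j\in\Z$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: fixed data.}
For each character $\chi$ of $\Gal(L/K)$, choose $\B_\chi$, $P_\chi$ and $f_\chi$
as in (GZ). The orbit of $f_\chi$ under the centre $\A_{F,f}^\times$ is finite, and
the centre acts trivially modulo torsion. After replacing $f_\chi$ by a multiple,
we may assume that it is fixed by the centre.

Enlarge $S$ so that it contains the places above $p$ and $\infty$, the primes
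ramified in $L/F$, and the primes of bad reduction. We may also assume that the
ring $\cO_{K,S}$ of $S$-integers of $K$ is principal, and that each $f_\chi$ is
fixed by $\prod_{q\notin S}R_{\chi,q}^\times$, where $R_{\chi,q}$ is a maximal order
containing $\cO_{K,q}$ in $\B_{\chi,q}\cong M_2(F_q)$.

Choose a compact open subgroup $U=\prod U_v$ of $\T$ that fixes $L$ and every
$f_\chi$, with $U_q$ the image of $\cO_{K,q}^\times$ for $q\notin S$. The group
$U\cap(K^\times/F^\times)$ is finite. By shrinking $U$ at one finite place of $S$,
we make it trivial. Let $H\supset L$ be the ring class extension fixed by $U$, and
put
\[
y_\chi=\Tr_{H/L}f_\chi(P_\chi)\in A(L).
\]
By the choice of $f_\chi$, the sum $\sum_\sigma\chi(\sigma)\sigma y_\chi$ is
nonzero in $A(L)\otimes_\cO\C$. Since $A(L)$ is finitely generated, there is an
$\cO$-linear map $\ell_\chi:A(L)\to\cO$ with
\[
c_\chi:=\sum_{\sigma\in\Gal(L/K)}\chi(\sigma)\,\ell_\chi(\sigma y_\chi)\ne0 .
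\]
Finally, fix a finite place $w$ of $L$ above $S$, and let $t$ be the order of the
finite group $A(L_w)_{\rm tors}$.

\smallskip
\emph{Step 2: auxiliary primes.}
The field $F'=L\bigl(\mu_N,(\cO_{K,S}^\times)^{1/N}\bigr)$ is a finite Galois
extension of $F$, and a $p$-extension of $L(\mu_p)$. A $p$-group acting on a
nonzero finite $\mathbb F_p$-vector space fixes a nonzero vector. Hence
$A[\lambda](F')=0$, and for the same reason the image of $\Gal(\overline F/F')$ in
$\mathrm{Aut}_\cO A[\lambda]$ is not a $p$-group. This image lies in
$\mathrm{SL}_2(\cO/\lambda)$, where elements of trace $2$ are unipotent. So it
contains an element of trace different from $2$.

By Chebotarev's theorem, infinitely many primes $q\notin S$ split completely in
$F'$ and satisfy $a_q\not\equiv2\pmod\lambda$. Take $k$ of them, $q_1,\dots,q_k$,
where $k$ will be chosen large. Let $\fq_i$ be a prime of $K$ above $q_i$.

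The group $(\cO_K/\fq_i)^\times$ has a character of order $N$. This character kills
$\cO_{K,S}^\times$, because $S$-units are $N$th powers modulo $\fq_i$. As
$\cO_{K,S}$ is principal,
\[
\A_K^\times/K^\times=
\Bigl(\prod_{v\in S}K_v^\times\times\prod_{q\notin S}\cO_{K,q}^\times\Bigr)
\Big/\cO_{K,S}^\times .
\]
So our character defines a Hecke character $\theta_i$ of order $N$, trivial above
$S$ and ramified only at $\fq_i$. Put $\psi_i(x)=\theta_i(x/\bar x)$. For every
nonempty $I\subset\{1,\dots,k\}$, the character $\psi_I=\prod_{i\in I}\psi_i$
satisfies (1). We will show that some such $\psi_I$ satisfies (2).

Let $L'$ be the compositum of $L$ with the fields cut out by the $\psi_i$. The
place $w$ splits completely in $L'$, so $t$ kills $A(L')_{\rm tors}$.

\smallskip
\emph{Step 3: the norm relation.}
Fix $\chi$, and drop it from the notation in Steps 3 and 4. For $q=q_i$, identify
$\B_q$ with $M_2(F_q)$ so that $R_q=M_2(\cO_{F,q})$ and $K_q$ is the diagonal
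algebra. Let $\varpi$ be a uniformizer of $F_q$, and put
\[
h_q=\begin{pmatrix}\varpi&1\\0&1\end{pmatrix},\qquad
\tau_q=\begin{pmatrix}\varpi&0\\0&1\end{pmatrix}.
\]
Let $U_q'$ be the kernel of the map $U_q\to(\cO_F/q)^\times$ given by
$\mathrm{diag}(u_1,u_2)\mapsto u_1/u_2$. For a unit $u$ we have
$\mathrm{diag}(u,1)h_qf=\left(\begin{smallmatrix}\varpi&u\\0&1\end{smallmatrix}\right)f$,
which depends only on $u$ modulo $q$. So $h_qf$ is fixed by $U_q'$. These matrices
represent all the cosets in the Hecke operator $T_q$ except those of
$\mathrm{diag}(\varpi,1)$ and $\mathrm{diag}(1,\varpi)$. Since the centre acts
trivially,
\begin{equation}\label{hecke}
\sum_{u\in U_q/U_q'}u\,h_qf=(a_q-\tau_q-\tau_q^{-1})f
\qquad\text{in }\cF_\B\otimes\Q .
\end{equation}

Let $U'$ be obtained from $U$ by replacing each $U_{q_i}$ by $U'_{q_i}$, and let
$H'$ be the ring class extension fixed by $U'$. Every $\psi_i$ is trivial on $U'$,
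so $L'\subset H'$. Since $U$ meets $K^\times/F^\times$ trivially,
$\Gal(H'/H)=\prod_iU_{q_i}/U'_{q_i}$.

The morphism $f'=h_{q_1}\cdots h_{q_k}f$ is fixed by $U'$, so $f'(P)\in A(H')$. Put
$y'=\Tr_{H'/L'}f'(P)\in A(L')$. Each $\tau_{q_i}$ acts trivially on $L$, because
$q_i$ splits completely in $L$. Therefore \eqref{hecke} and Shimura reciprocity
give
\begin{equation}\label{norm}
\Tr_{L'/L}\,y'\equiv\prod_{i=1}^k(a_{q_i}-2)\cdot y\pmod{A(L)_{\rm tors}} .
\end{equation}

\smallskip
\emph{Step 4: extending the functional.}
Let $\Lambda\subset A(L')$ be the $\cO$-module of points $x$ such that $mx\in A(L)$
for some integer $m\ge1$. For $x\in\Lambda$ and $\sigma\in\Gal(L'/L)$, the point
$\sigma x-x$ is torsion. Hence $tx\in A(L)$. The $\cO$-module $A(L')/\Lambda$ is
finitely generated and torsion-free, hence projective. So $\Lambda$ is a direct
summand of $A(L')$, and the map $x\mapsto\ell(tx)$ on $\Lambda$ extends to an
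$\cO$-linear map
\[
\ell':A(L')\to\cO\qquad\text{with}\qquad \ell'|_{A(L)}=t\ell .
\]
Note that $t$ does not depend on $k$.

\smallskip
\emph{Step 5: the congruence.}
For a character $\psi$ of $\Gal(L'/K)$, put
\[
\Phi_\chi(\psi)=\sum_{\sigma\in\Gal(L'/K)}
\chi(\sigma)\psi(\sigma)\,\ell'_\chi(\sigma y'_\chi),\qquad
\Theta(\psi)=\prod_\chi\prod_{j=1}^{N-1}\Phi_\chi(\psi^j).
\]
If $\Phi_\chi(\psi)\ne0$, then $\chi\psi$ is simple, by (GZ) applied to $f'_\chi$.
So it suffices to find a nonempty $I$ with $\Theta(\psi_I)\ne0$.

Extend $\ord_\lambda$ to a valuation of $\overline\Q\subset\C$. By \eqref{norm},
\[
\Phi_\chi(1)=t\,c_\chi\prod_{i=1}^k(a_{q_i}-2),
\]
and each $a_{q_i}-2$ is a $\lambda$-adic unit. Thus $\ord_\lambda\Theta(1)$ is
finite and independent of $k$.

Expanding the product gives $\Theta(\psi)=\sum_\sigma b_\sigma\psi(\sigma)$, where
the $b_\sigma$ are algebraic integers independent of $\psi$. Therefore
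\[
\sum_{I\subset\{1,\dots,k\}}(-1)^{|I|}\Theta(\psi_I)
=\sum_\sigma b_\sigma\prod_{i=1}^k\bigl(1-\psi_i(\sigma)\bigr).
\]
The right side is divisible by $(1-\zeta_N)^k$, where $\zeta_N$ is a primitive
$N$th root of unity. Since $N$ is a power of $p$, we have
$\ord_\lambda(1-\zeta_N)>0$. Choose $k$ with
$k\ord_\lambda(1-\zeta_N)>\ord_\lambda\Theta(1)$. Then the left side cannot equal
its term $\Theta(1)$ for $I=\emptyset$. Hence $\Theta(\psi_I)\ne0$ for some
nonempty $I$, and we take $\theta=\prod_{i\in I}\theta_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{infinite}]
Take $K=F(\sqrt\delta)$ from Lemma~\ref{fieldK}. Let $S$ contain the infinite
places and the places where $\pi$ ramifies. We construct subspaces
$V_0\subset V_1\subset\cdots$ with $\dim V_n=n$, such that every $v\in V_n$ is a
square at all places of $S$ and $\chi_v\circ\mathrm N_{K/F}$ is simple. By the
choice of $K$, we may start with $V_0=\{1\}$.

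Given $V_n$, put $L=K(\sqrt v:v\in V_n)$. The characters of $\Gal(L/K)$ are the
$\chi_v\circ\mathrm N_{K/F}$. They are trivial on $\A_F^\times$, so $L$ is a ring
class extension. As $L/F$ is a Galois $2$-extension and $A[\lambda](F)=0$, we have
$A[\lambda](L)=0$.

Apply Proposition~\ref{extend} with $N=2$, and write
$\theta|_{\A_F^\times}=\chi_d$. Then $d$ is a square at all places of $S$, and
\[
\psi(x)=\theta(x\bar x)=\chi_d(\mathrm N_{K/F}x).
\]
By (1), $d\notin V_n$. By (2), we may take $V_{n+1}=\langle V_n,d\rangle$.

Put $V=\bigcup V_n$. For $v\in V$, the function
\[
L(s,\pi_K\otimes(\chi_v\circ\mathrm N_{K/F}))
=L(s,\pi\otimes\chi_v)\,L(s,\pi\otimes\chi_{\delta v})
\]
has a simple zero at $1/2$, so $r(A_v)\le1$. By \eqref{sign},
$r(A_v)\equiv r(A)\pmod2$. Hence $r(A_v)=r(A)$, and (GZK) gives the remaining
assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{abelian}]
Write $G=\prod_{i=1}^m\Z/N_i\Z$, where each $N_i>1$ is a prime power. Let $S$
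contain the infinite places, the primes dividing $|G|$, and the primes of bad
reduction. We construct ring class extensions $K=L_0\subset\dots\subset L_m$ such
that:
\begin{itemize}
\item $\Gal(L_j/K)\cong\prod_{i\le j}\Z/N_i\Z$;
\item every character of $\Gal(L_j/K)$ is simple;
\item every nontrivial character of $\Gal(L_j/K)$ is ramified at some prime not
above $S$.
\end{itemize}

Suppose $L_j$ is given, and let $p$ be the prime dividing $N_{j+1}$. The extension
$K(A[p],\mu_p)/K$ is unramified outside $S$, so it is linearly disjoint from
$L_j/K$. Thus, for the prime $\lambda\mid p$ in the hypothesis,
\[
A[\lambda](L_j(\mu_p))=A[\lambda](K(\mu_p))=0 .
\]
Apply Proposition~\ref{extend} with $N=N_{j+1}$, and let $L_{j+1}$ be the
compositum of $L_j$ and the field cut out by $\psi$. Property (1) gives the first
and third conditions for $L_{j+1}$, and property (2) gives the second.

Put $L=L_m$. By (GZ) and (K), every character of $G$ occurs exactly once in
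$A(L)\otimes_\cO\C$. So the $M[G]$-modules $A(L)\otimes\Q$ and $M[G]$ have the same
character, and are isomorphic.
\end{proof}

\end{document}
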